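\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the $1$-stable fluctuation theorem for the derivative martingale of branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Ren and Song proved that the fluctuations of the derivative martingale of a branching random walk converge, in finite-dimensional distributions, to a time-changed $1$-stable L\'evy process. We give a short proof of their theorem. The joint law is recovered from the law at a single time by dividing conditional characteristic functions, so no barrier, stopping line or spine decomposition is needed. Their additional exponential moment assumption is removed.
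\end{abstract}

\section{Introduction}

Let $Z_t$ be the derivative martingale of a branching Brownian motion, normalized as in \cite{MP}, and let $Z_\infty$ be its limit. When the offspring law $(p_k)$ satisfies $\sum_k k(\log k)^3p_k<\infty$, Maillard and Pain \cite{MP} proved that, conditionally on the history up to time $t$,
\[
\bigg(\sqrt t\Big(Z_\infty-Z_{at}+\frac{\log t}{\sqrt{2\pi at}}Z_\infty\Big)\bigg)_{a\ge1}
\]
converges in finite-dimensional distributions to a spectrally positive $1$-stable L\'evy process read at the times $a^{-1/2}Z_\infty$. They gave two arguments. The first is a short computation with characteristic functions, which they regarded as limited to a single time (see \cite[Section 1.3]{MP}). The second covers several times by following the particles that hit a barrier.

This paper concerns the discrete-time model. A branching random walk starts from one particle at $0$. In each generation, every particle is independently replaced by finitely many children, whose displacements from their parent form a copy of a point process $L$ on $\R$. Write $\N(n)$ for the $n$th generation, $V(x)$ for the position of a particle $x$, and $\F_n$ for the $\sigma$-field of the first $n$ generations. The process is taken in the boundary case:
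\begin{itemize}
\item[{\bf(A1)}] $\displaystyle \E\sum_{x\in\N(1)}e^{-V(x)}=1,\quad \E\sum_{x\in\N(1)}V(x)e^{-V(x)}=0,\quad \sigma^2:=\E\sum_{x\in\N(1)}V(x)^2e^{-V(x)}\in(0,\infty).$
\end{itemize}
The additive and derivative martingales are
\[
W_n:=\sum_{x\in\N(n)}e^{-V(x)},\qquad D_n:=\sum_{x\in\N(n)}V(x)e^{-V(x)}.
\]
Put $\widetilde W_1:=\sum_{x\in\N(1)}V(x)_+e^{-V(x)}$, and suppose also that
\begin{itemize}
\item[{\bf(A2)}] $\E\big(W_1(\log_+W_1)^2\big)+\E\big(\widetilde W_1\log_+\widetilde W_1\big)<\infty.$
\end{itemize}
Then, almost surely, $W_n\to0$ and $D_n$ tends to a finite limit $D_\infty\ge0$; see \cite{BK} and \cite[Proposition A.3]{A}. A\"id\'ekon and Shi \cite[Theorem 1.1]{AS} found the decay rate of $W_n$:
\begin{equation}\label{SH}
\sqrt n\,W_n\to\rho D_\infty\quad\text{in probability},\qquad \rho:=\sqrt{2/(\pi\sigma^2)}.
\end{equation}
Buraczewski, Iksanov and Mallein \cite[Theorem 2.2 and Remark 2.3(2)]{BIM} determined the tail of $D_\infty$. If, in addition,
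\begin{itemize}
\item[{\bf(A3)}] $\P\big(L(\R\setminus\delta\mathbb Z)>0\big)>0$ for every $\delta>0$,
\item[{\bf(A4)}] $\E\big(W_1(\log_+W_1)^3\big)+\E\big(\widetilde W_1(\log_+\widetilde W_1)^2\big)<\infty$,
\end{itemize}
then there is $c_0\in\R$ such that, as $y\to\infty$,
\begin{equation}\label{tail}
\E\big(D_\infty1_{\{D_\infty\le y\}}\big)-\log y\to c_0\qquad\text{and}\qquad y\,\P(D_\infty>y)\to1.
\end{equation}
With $\gamma$ the Euler--Mascheroni constant, set $\psi(0):=0$ and
\[
\psi(\lambda):=\frac\pi2|\lambda|+\ii\lambda\log|\lambda|-\ii(c_0+1-\gamma)\lambda,\qquad\lambda\ne0.
\]
Throughout, $(X_t)_{t\ge0}$ is a spectrally positive $1$-stable L\'evy process, independent of the branching random walk, with
\begin{equation}\label{levy}
\E e^{\ii\lambda X_t}=e^{-\rho t\psi(\lambda)}.
\end{equation}

The fluctuation of $D_n$ at a single time was treated in \cite[Theorem 2.4]{BIM}.\footnote{The limit is written there as $D_\infty X_1$. Since $X_t$ has the law of $tX_1+\rho t\log t$, this differs by a shift from the limit $X_{D_\infty}$ found in \cite{MP}, in \cite{HRS} and below. We do not use that theorem.} Hou, Ren and Song \cite{HRS} obtained the joint limit at several times by extending the barrier method of \cite{MP} to walks that can jump over the barrier. They assumed {\bf(A1)}--{\bf(A4)} together with
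\begin{itemize}
\item[{\bf(A5)}] $\E\sum_{x\in\N(1)}e^{-(1+\alpha)V(x)}<\infty$ for some $\alpha\in(0,1]$.
\end{itemize}
Our purpose is to show that characteristic functions alone give their theorem, and that {\bf(A5)} can be dropped.

\section{Main result}

For $n\ge1$ and $a\ge1$, let
\[
Y_n(a):=\sqrt n\Big(D_\infty-D_{\lceil an\rceil}+\frac{\log n}{2}W_{\lceil an\rceil}\Big).
\]
Under {\bf(A1)}--{\bf(A5)}, the following is the main theorem of Hou, Ren and Song \cite[Theorem 2.1]{HRS}.

\begin{thrm}\label{main}
Assume {\bf(A1)}--{\bf(A4)}, or more generally {\bf(A1)}, {\bf(A2)} and \eqref{tail}. If $m\ge1$, $a_1,\dots,a_m\in[1,\infty)$ and $f:\R^m\to\R$ is bounded and continuous, then, as $n\to\infty$,
\begin{equation}\label{fdd}
\E\Big(f\big(Y_n(a_j),\,1\le j\le m\big)\,\Big|\,\F_n\Big)\to\E\Big(f\big(X_{a_j^{-1/2}D_\infty},\,1\le j\le m\big)\,\Big|\,D_\infty\Big)\quad\text{in probability}.
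\end{equation}
\end{thrm}

In \cite[Proposition 2.2 and Theorem 2.4]{HRS} the theorem is followed by two variants, in which the logarithmic correction is expressed through $D_\infty$. We also prove these without {\bf(A5)}. Let $(S_n,\mathbf P)$ be the centered random walk of variance $\sigma^2$, started at $0$, given by the many-to-one formula
\begin{equation}\label{mto}
\E\sum_{x\in\N(n)}e^{-V(x)}g\big(V(x_1),\dots,V(x_n)\big)=\mathbf E\,g(S_1,\dots,S_n),\qquad g\ge0,
\end{equation}
where $x_j$ is the ancestor of $x$ in generation $j$. From now on $p_n:=\mathbf P(\min_{j\le n}S_j\ge0)$. It is classical that $\sqrt n\,p_n$ has a limit $\theta^*\in(0,\infty)$. Put $\delta_n:=\sqrt n\,p_n/\theta^*$.

\begin{prop}\label{rate}
Assume {\bf(A1)}--{\bf(A4)}. For every $\delta_+\in(0,1/6)$,
\begin{equation}\label{rate-eq}
\P\big(|\sqrt n\,W_n-\rho\delta_nD_\infty|\ge n^{-\delta_+}\big)\to0.
\end{equation}
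Moreover, \eqref{fdd} remains true when $Y_n(a)$ is replaced by
\begin{equation}\label{variant}
\sqrt n\bigg(D_\infty-D_{\lceil an\rceil}+\frac{\log n}{\sqrt{2\pi\sigma^2\lceil an\rceil}}\,\delta_{\lceil an\rceil}D_\infty\bigg).
\end{equation}
The factor $\delta_{\lceil an\rceil}$ in \eqref{variant} may be replaced by $1$ under the further condition
\begin{itemize}
\item[{\bf(A6)}] $\mathbf E|S_1|^{2+\gamma_0}<\infty$ for some $\gamma_0>0$.
\end{itemize}
\end{prop}

Here is the idea behind the proof of Theorem \ref{main}. For $a\le b$, write
\[
Y_n(a)=\big(Y_n(a)-Y_n(b)\big)+Y_n(b).
\]
The variable $D_\infty$ cancels in the first summand, which is therefore $\F_{\lceil bn\rceil}$-measurable. The law of the second summand given $\F_{\lceil bn\rceil}$ depends asymptotically only on $D_\infty$, and $D_\infty$ is asymptotically known at time $n$. So the two summands are asymptotically independent given $\F_n$. Since a stable characteristic function has no zeros, the law of the first summand can be found by division. In this way we never have to look at the particles between generations $\lceil an\rceil$ and $\lceil bn\rceil$. The price is that, unlike \cite{MP,HRS}, we do not learn which particles cause the fluctuations.

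The proof starts from the convergence of the two martingales, \eqref{SH} and \eqref{tail}. These facts fix the constants in the statement, and they are also taken as known in \cite{HRS}. The single-time computation in Section \ref{one} is due to Maillard and Pain \cite[Section 2]{MP}, and we give it in full. The new step is in Section \ref{several}. Dividing by a non-vanishing conditional characteristic function is itself an old device in limit theory for dependent sums; see, for instance, Jakubowski \cite{J}. Section \ref{last} plays no part in the proof of Theorem \ref{main}.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $o_\P(1)$ for a sequence that tends to $0$ in probability. In this section and the next we assume {\bf(A1)}, {\bf(A2)} and \eqref{tail}. The three lemmas below are known in substance, and we include their short proofs.

\subsection{The characteristic function of $D_\infty$}

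The first lemma is a standard Abelian estimate; compare \cite[Appendix C]{MP}.

\begin{lemma}\label{cf}
For $t$ near $0$, we have $\varphi(t):=\E e^{\ii tD_\infty}=e^{-\psi(t)+t\eta(t)}$, where $\eta(t)\to\eta(0)=0$ as $t\to0$.
\end{lemma}
\textbf{Proof:} By conjugation it is enough to consider $t\downarrow0$. The function $T_t(s):=t^{-1}\P(tD_\infty>s)$ is non-increasing in $s>0$. By \eqref{tail}, $T_t(s)\le C/s$, $T_t(s)\to1/s$, and
\[
\int_0^1T_t(s)\dd s=\E(D_\infty\wedge t^{-1})=-\log t+c_0+1+o(1).
\]
Monotonicity gives $|\int_K^{K'}e^{\ii s}T_t(s)\dd s|\le2T_t(K)\le2C/K$ for $0<K<K'$, so the improper integral below converges uniformly in $t$. Letting $K\to\infty$ in $\E e^{\ii(tD_\infty\wedge K)}-1=\ii t\int_0^Ke^{\ii s}T_t(s)\dd s$, we obtain
\[
\frac{\varphi(t)-1}{\ii t}-\int_0^1T_t(s)\dd s=\int_0^\infty\big(e^{\ii s}-1_{\{s\le1\}}\big)T_t(s)\dd s
\longrightarrow\int_0^\infty\frac{e^{\ii s}-1_{\{s\le1\}}}{s}\dd s=-\gamma+\frac{\ii\pi}2,
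\]
by dominated convergence on bounded intervals. Thus $\varphi(t)=1-\psi(t)+o(t)$. Since $\psi(t)^2=o(t)$, taking logarithms proves the lemma.
\hfill$\Box$

\subsection{The leftmost particle}

Much more than the next lemma is known about the minimal position (see \cite{A}), but the bound we need follows from \eqref{SH}.

\begin{lemma}\label{min}
Let $\mu_n:=\sqrt n\max_{x\in\N(n)}e^{-V(x)}$, with $\max\emptyset=0$. Then $\mu_n\to0$ in probability.
\end{lemma}
\textbf{Proof:} If $W_1$ were constant, we would have $W_n=1$ for all $n$, contradicting \eqref{SH}. Hence there are $r,p>0$ such that $\P(|W_1-z|>r)\ge p$ for all $z\in\R$. On $\{\mu_n>0\}$, choose a leftmost particle of $\N(n)$, and condition on $\F_n$ and on the children of all other particles of $\N(n)$. Then $\sqrt n(W_{n+1}-W_n)=\mu_n(W'-z)$, where $\mu_n$ and $z$ are fixed and $W'$ has the law of $W_1$. Therefore, for $\varepsilon>0$,
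\[
p\,\P(\mu_n>\varepsilon)\le\P\big(\sqrt n\,|W_{n+1}-W_n|>r\varepsilon\big).
\]
The right side tends to $0$ by \eqref{SH}.
\hfill$\Box$

\subsection{The continuity theorem in probability}

The last lemma is contained in \cite[Proposition A.1]{MP}.

\begin{lemma}\label{cont}
Let $\nu_n,\nu$ be random probability measures on $\R^m$ whose characteristic functions satisfy $\hat\nu_n(\lambda)\to\hat\nu(\lambda)$ in probability for each $\lambda\in\R^m$. Then $\E|\nu_n(f)-\nu(f)|\to0$ for every bounded continuous $f$.
\end{lemma}
\textbf{Proof:} For $f\in C_c^\infty$ this follows from Fourier inversion and dominated convergence, and it extends to $f\in C_c$ by uniform approximation. For general $f$, take $\chi\in C_c$ with $0\le\chi\le1$. The result for $f\chi$ and for $\chi$ gives $\limsup_n\E|\nu_n(f)-\nu(f)|\le2\|f\|_\infty\E\nu(1-\chi)$. Now let $\chi\uparrow1$.
\hfill$\Box$

\section{Proof of Theorem \ref{main}}

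\subsection{Convergence at a single time}\label{one}

\begin{lemma}\label{single}
For $a\ge1$ and $\lambda\in\R$,
\[
\E\big(e^{\ii\lambda Y_n(a)}\,\big|\,\F_{\lceil an\rceil}\big)\to e^{-\rho a^{-1/2}D_\infty\psi(\lambda)}\quad\text{in probability}.
\]
\end{lemma}
\textbf{Proof:} Let $k=\lceil an\rceil$. For a particle $x$, let $W_l(x)$, $D_l(x)$ and $D_\infty(x)$ be the analogues of $W_l$, $D_l$ and $D_\infty$ for the descendants of $x$, with positions measured from $V(x)$. Letting $l\to\infty$ in the finite sum $D_{k+l}=\sum_{x\in\N(k)}e^{-V(x)}\big(D_l(x)+V(x)W_l(x)\big)$ gives
\[
D_\infty=\sum_{x\in\N(k)}e^{-V(x)}D_\infty(x).
\]
Given $\F_k$, the $D_\infty(x)$ are independent copies of $D_\infty$. With $\xi_x:=\sqrt n\,e^{-V(x)}$, we have $\log\xi_x=\frac12\log n-V(x)$, and so
\[
Y_n(a)=\sum_{x\in\N(k)}\xi_x\big(D_\infty(x)+\log\xi_x\big).
\]
By \eqref{SH} and Lemma \ref{min},
\begin{equation}\label{weights}
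\sum_{x\in\N(k)}\xi_x\to\rho a^{-1/2}D_\infty\quad\text{and}\quad\max_{x\in\N(k)}\xi_x\le\mu_k\to0\quad\text{in probability}.
\end{equation}
Hence, with probability tending to $1$, Lemma \ref{cf} applies at all the points $\lambda\xi_x$. On this event the identity $\psi(\lambda\xi)=\xi\psi(\lambda)+\ii\lambda\xi\log\xi$, valid for $\xi>0$, yields
\[
\E\big(e^{\ii\lambda Y_n(a)}\,\big|\,\F_k\big)=\prod_{x\in\N(k)}\varphi(\lambda\xi_x)e^{\ii\lambda\xi_x\log\xi_x}=\exp\bigg\{-\sum_{x\in\N(k)}\xi_x\big(\psi(\lambda)-\lambda\eta(\lambda\xi_x)\big)\bigg\}.
\]
The lemma now follows from \eqref{weights}.
\hfill$\Box$

\subsection{Convergence at several times}\label{several}

\begin{lemma}\label{factor}
Let $a\ge1$ and $\lambda\in\R$. For any real $\F_{\lceil an\rceil}$-measurable random variables $U_n$,
\[
\E\big(e^{\ii U_n+\ii\lambda Y_n(a)}\,\big|\,\F_n\big)=e^{-\rho a^{-1/2}D_\infty\psi(\lambda)}\,\E\big(e^{\ii U_n}\,\big|\,\F_n\big)+o_\P(1).
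\]
\end{lemma}
\textbf{Proof:} Put $\zeta:=e^{-\rho a^{-1/2}D_\infty\psi(\lambda)}$, $\zeta_n:=\E(e^{\ii\lambda Y_n(a)}|\F_{\lceil an\rceil})$ and $\zeta_n':=\E(\zeta|\F_n)$. All three have modulus at most $1$. Both $\zeta_n$ and $\zeta_n'$ tend to $\zeta$ in $L^1$, the former by Lemma \ref{single} and the latter by martingale convergence. Conditioning first on $\F_{\lceil an\rceil}$, we see that the error term in the statement equals
\[
\E\big(e^{\ii U_n}(\zeta_n-\zeta_n')\,\big|\,\F_n\big)+(\zeta_n'-\zeta)\,\E\big(e^{\ii U_n}\,\big|\,\F_n\big),
\]
which tends to $0$ in $L^1$.
\hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}:} We may suppose that $a_1\le\dots\le a_m$. Fix $\lambda_1,\dots,\lambda_m\in\R$ and set
\[
s_j:=\lambda_1+\dots+\lambda_j,\qquad t_j:=a_j^{-1/2}D_\infty,\qquad\Phi_{n,j}:=\E\bigg(\exp\Big\{\ii\sum_{l\le j}\lambda_lY_n(a_l)\Big\}\,\bigg|\,\F_n\bigg),
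\]
with $s_0=t_{m+1}=0$ and $\Phi_{n,0}=1$. Fix $j\in\{1,\dots,m\}$. The variable
\[
U_n:=\sum_{l<j}\lambda_l\big(Y_n(a_l)-Y_n(a_j)\big)
\]
is $\F_{\lceil a_jn\rceil}$-measurable, because $D_\infty$ cancels in each difference. Moreover,
\[
\sum_{l\le j-1}\lambda_lY_n(a_l)=U_n+s_{j-1}Y_n(a_j),\qquad\sum_{l\le j}\lambda_lY_n(a_l)=U_n+s_jY_n(a_j).
\]
Two applications of Lemma \ref{factor}, with the same $U_n$, give
\begin{align*}
\Phi_{n,j-1}&=e^{-\rho t_j\psi(s_{j-1})}\,\E\big(e^{\ii U_n}\,\big|\,\F_n\big)+o_\P(1),\\
\Phi_{n,j}&=e^{-\rho t_j\psi(s_j)}\,\E\big(e^{\ii U_n}\,\big|\,\F_n\big)+o_\P(1).
\end{align*}
The factor $e^{-\rho t_j\psi(s_{j-1})}$ is almost surely non-zero and does not depend on $n$. We can therefore divide by it and eliminate the unknown conditional expectation:
\[
\Phi_{n,j}=e^{-\rho t_j(\psi(s_j)-\psi(s_{j-1}))}\,\Phi_{n,j-1}+o_\P(1).
\]
Using this for $j=1,\dots,m$ and summing by parts, we find that, in probability,
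\[
\Phi_{n,m}\to\exp\Big\{-\rho\sum_{j=1}^mt_j\big(\psi(s_j)-\psi(s_{j-1})\big)\Big\}=\exp\Big\{-\rho\sum_{j=1}^m(t_j-t_{j+1})\psi(s_j)\Big\}.
\]
By \eqref{levy} and the independence of increments, the limit equals
\[
\E\bigg(\exp\Big\{\ii\sum_{j=1}^ms_j(X_{t_j}-X_{t_{j+1}})\Big\}\,\bigg|\,D_\infty\bigg)=\E\bigg(\exp\Big\{\ii\sum_{j=1}^m\lambda_jX_{t_j}\Big\}\,\bigg|\,D_\infty\bigg).
\]
Lemma \ref{cont}, applied to the conditional laws, gives \eqref{fdd}.
\hfill$\Box$

\section{Proof of Proposition \ref{rate}}\label{last}

Assume {\bf(A1)}--{\bf(A4)}. As in \cite[Section 5]{HRS}, we kill particles below $0$ from an intermediate generation on and compare $W_n$ with its conditional mean; see also \cite{MP,BM} for this scheme. Step 1 below follows \cite{HRS}. In Step 2, a truncation of martingale increments replaces their spine estimate of a $(1+\alpha)$th moment.

Let $q_l(y):=\mathbf P(y+S_j\ge0,\ 0\le j\le l)$, so that $q_l(0)=p_l$ and $q_l(y)=0$ for $y<0$. Let $R$ be the renewal function of the strict descending ladder heights of $S$, and $c^*:=\lim_{y\to\infty}R(y)/y$. We use the following facts on centered random walks of finite variance, all stated in \cite[Fact 2.1, Lemma 2.2 and (2.18)]{Hu}. One has $c^*\theta^*=\rho$ and, for fixed $K>0$, uniformly in $l\ge1$ and $y\ge0$,
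\begin{gather}
q_{l-1}(y)\lesssim\frac{1+y}{\sqrt l},\qquad\mathbf P\Big(\min_{j\le l}S_j\ge-K,\ y\le S_l\le y+1\Big)\lesssim\frac{1+y}{l^{3/2}},\label{rw1}\\
|q_l(y)-R(y)p_l|\lesssim\frac{1+y}{\sqrt l}R(y)p_l,\qquad p_{l-1}-p_l\lesssim l^{-3/2}.\label{rw2}
\end{gather}
Since $e^{-V(x)}\le W_1$ for $x\in\N(1)$, we have $\mathbf E(-S_1)_+^3\le\E(W_1(\log_+W_1)^3)<\infty$. The descending ladder heights then have a finite second moment, and (see \cite[Lemma A.4]{BIM})
\begin{equation}\label{rw3}
\sup_{y\ge0}|R(y)-c^*y|<\infty.
\end{equation}

\noindent\textbf{Proof of Proposition \ref{rate}:} Fix $\beta\in(\delta_+,1/6)$ and $K>0$; constants may depend on $K$. Let $k:=\lceil n^{1/3}\rceil$, with $n$ large. For $k\le j\le n$, define
\begin{gather*}
A_j:=\Big\{x\in\N(j):\ \min_{l\le j}V(x_l)\ge-K,\ \min_{k\le l\le j}V(x_l)\ge0\Big\},\\
M_j:=\sqrt n\sum_{x\in A_j}e^{-V(x)}q_{n-j}(V(x)).
\end{gather*}
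Let $G_n$ be the event that $A_j=\N(j)$ for all $k\le j\le n$. On $G_n$ we have $M_n=\sqrt n\,W_n$. Since $W_j\to0$, the minimal position in generation $j$ tends to $+\infty$ almost surely, and hence
\begin{equation}\label{good}
\lim_{K\to\infty}\liminf_{n\to\infty}\P(G_n)=1.
\end{equation}

{\bf Step 1.} We compare $M_k$ with $\rho\delta_nD_\infty$. As $\rho\delta_n=c^*\sqrt n\,p_n$, the bounds \eqref{rw2} and \eqref{rw3} give, for $y\ge0$,
\begin{align*}
|\sqrt n\,q_{n-k}(y)-\rho\delta_ny|&\le\sqrt n\Big(|q_{n-k}(y)-R(y)p_{n-k}|+|R(y)-c^*y|\,p_{n-k}+c^*y\,(p_{n-k}-p_n)\Big)\\
&\lesssim\frac{(1+y)^2}{\sqrt n}+1+\frac{yk}n\lesssim1+\frac{y^2}{\sqrt n}.
\end{align*}
Also $D_\infty-D_k=k^{-1/2}Y_k(1)-\frac12W_k\log k$. So, on $G_n$,
\[
|M_k-\rho\delta_nD_\infty|\lesssim W_k\log k+\frac{|Y_k(1)|}{\sqrt k}+\frac1{\sqrt n}\sum_{x\in\N(k)}V(x)^2e^{-V(x)}.
\]
The sequences $\sqrt k\,W_k$ and $Y_k(1)$ are tight, by \eqref{SH} and Theorem \ref{main}. The last term has mean $\sigma^2k/\sqrt n\lesssim n^{-1/6}$. Consequently,
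\begin{equation}\label{step1}
n^\beta|M_k-\rho\delta_nD_\infty|\,1_{G_n}=o_\P(1).
\end{equation}

{\bf Step 2.} We compare $M_n$ with $M_k$. For $k\le j<n$ and $x\in A_j$, put
\[
\Delta_x:=n^{\beta+1/2}\sum_{u\text{ child of }x}e^{-V(u)}q_{n-j-1}(V(u)).
\]
These variables are independent given $\F_j$, and by \eqref{mto},
\[
n^\beta(M_n-M_k)=\sum_{j=k}^{n-1}\sum_{x\in A_j}\big(\Delta_x-\E(\Delta_x|\F_j)\big).
\]
Split $\Delta_x$ into $\Delta_x1_{\{\Delta_x\le1\}}$ and $\Delta_x1_{\{\Delta_x>1\}}$, and center each part given $\F_j$. The centered small parts are orthogonal. Applying Chebyshev's inequality to their sum, and Markov's inequality to the rest, we get
\begin{equation}\label{trunc}
\P\big(n^\beta|M_n-M_k|>2\big)\le2\sum_{j=k}^{n-1}\E\sum_{x\in A_j}\Delta_x(1\wedge\Delta_x).
\end{equation}
Let $B:=W_1+\widetilde W_1$, and let $\widetilde W_1(x)$, $B(x)$ be the copies of $\widetilde W_1$, $B$ attached to $x$. If $V(x)\in[l,l+1)$ for an integer $l\ge0$, the first bound in \eqref{rw1} shows that
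\[
\Delta_x\lesssim\frac{n^{\beta+1/2}}{\sqrt{n-j}}\,e^{-V(x)}\big((1+l)W_1(x)+\widetilde W_1(x)\big)\lesssim nB(x)e^{-l/2}.
\]
We use the first of these estimates for $\Delta_x$ and the second for $1\wedge\Delta_x$. By \eqref{mto} and the second bound in \eqref{rw1},
\begin{align*}
\E\sum_{x\in A_j}\Delta_x(1\wedge\Delta_x)&\lesssim\frac{n^{\beta+1/2}}{j^{3/2}\sqrt{n-j}}\,\E\sum_{l\ge0}\big((1+l)^2W_1+(1+l)\widetilde W_1\big)\big(1\wedge nBe^{-l/2}\big)\\
&\lesssim\frac{n^{\beta+1/2}(\log n)^3}{j^{3/2}\sqrt{n-j}}\,\E\Big(W_1(1+\log_+B)^3+\widetilde W_1(1+\log_+B)^2\Big),
\end{align*}
because $\sum_{l\ge0}(1+l)^r(1\wedge we^{-l/2})\lesssim(1+\log_+w)^{r+1}$ for $r=1,2$. The last expectation is finite by {\bf(A4)}. Indeed, its mixed terms are controlled by the inequality
\[
u(\log_+v)^r\le2^ru(\log_+u)^r+\sqrt v\,(\log_+v)^r,\qquad u,v\ge0,
\]
which is checked, as in \cite{HRS}, by separating the cases $v\le u^2$ and $v>u^2$. Splitting the sum at $j=n/2$ shows that $\sum_{j=k}^{n-1}j^{-3/2}(n-j)^{-1/2}\lesssim(nk)^{-1/2}$. Thus \eqref{trunc} yields
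\[
\P\big(n^\beta|M_n-M_k|>2\big)\lesssim n^{\beta-1/6}(\log n)^3\to0.
\]
Together with \eqref{step1} and \eqref{good}, this proves \eqref{rate-eq}.

{\bf Step 3.} With $N=\lceil an\rceil$, the difference between $Y_n(a)$ and \eqref{variant} is
\[
\frac{\log n}2\sqrt{\frac nN}\,\big(\sqrt N\,W_N-\rho\delta_ND_\infty\big)=o_\P(1).
\]
A perturbation of this size changes the conditional characteristic functions by a term tending to $0$ in $L^1$. So Lemma \ref{cont} gives the second assertion.

For the same reason, the last assertion follows once we know that $\delta_n=1+O(n^{-\varepsilon})$ under {\bf(A6)}, where $\varepsilon:=(\gamma_0\wedge1)/2$. A polynomial rate of this kind is known (see \cite[Lemma 2.3]{HRS}); here is a direct proof. The Berry--Esseen theorem \cite[Chapter V]{P} gives $b_j:=j^{-1}\big(\mathbf P(S_j\ge0)-\frac12\big)=O(j^{-1-\varepsilon})$. By the Sparre Andersen identity \cite[Section XII.7]{F}, for $|s|<1$,
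\[
\sum_{n\ge0}p_ns^n=(1-s)^{-1/2}\exp\Big\{\sum_{j\ge1}b_js^j\Big\}=:(1-s)^{-1/2}\sum_{j\ge0}d_js^j.
\]
The sequences that are $O(j^{-1-\varepsilon})$ form a Banach algebra under convolution, so $d_j=O(j^{-1-\varepsilon})$. The coefficients of $(1-s)^{-1/2}$ are $u_l=(\pi l)^{-1/2}(1+O(1/l))$. In $\sqrt n\,p_n=\sum_{j\le n}d_j\sqrt n\,u_{n-j}$, the terms with $j>n/2$ add up to $O(n^{-\varepsilon})$. For $j\le n/2$ we have $\sqrt n\,u_{n-j}=\pi^{-1/2}+O((j+1)/n)$. Hence $\sqrt n\,p_n=\pi^{-1/2}\sum_{j\ge0}d_j+O(n^{-\varepsilon})$, and the constant term must be $\theta^*$.
\hfill$\Box$

\end{document}
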